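\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\dcp{\delta_{\rm CP}}
\def\dchisq{\Delta\chi^2}
\def\dmee{\delta m^2_{ee}}
\def\nubar{\bar{\nu}}
\def\tb{\bar{t}}
\def\db{\bar{d}}
\def\Ib{\bar{I}}
\def\TD{T_{\rm D}}
\def\TP{T_{\rm P}}

\title{Exact bounds on the preferred $\nu_\mu$ - $\bar{\nu}_\mu$ beam ratio for T2KK, T2KO and other long-baseline experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine analytically how the protons on target should be shared between the $\nu_\mu$ and $\nubar_\mu$ focusing beams. A beam ratio is rated by the factor $T$ in exposure that it needs, in the worst case, to match the best ratio for the experiment at hand. Our main assumption is that the $\nubar_\mu$ beam carries at least a fraction $r$ of the information which the $\nu_\mu$ beam carries for the opposite mass hierarchy and $\dcp+\pi$. Subject to this, the results hold for any baseline, exposure and size of the systematic errors. For the lowest or average sensitivity to the mass hierarchy and CP violation, the unique minimax ratio is 1\,:\,1, with $T=2/(1+r)$. For the mean variance of $\dcp$ without wrong-sign contamination, it is $\rho_*:1$ with $\rho_*=\frac14\big[1+\sqrt r+\sqrt{(1-\sqrt r)(1+3\sqrt r)}\,\big]^2$. This ratio never exceeds 16\,:\,9 and is above 3\,:\,2 for $0.09\le r\le0.86$. The ratios that cannot be improved for both purposes together are then exactly those between 1\,:\,1 and $\rho_*:1$. With wrong-sign contamination they lie between 1\,:\,1 and 2\,:\,1. The range 3\,:\,2 - 2.5\,:\,2.5 found numerically for T2KK and T2KO is thus replaced by a proven range with sharp bounds on the loss. For $r=1/3$ the two minimax factors are 1.50 and 1.32, against at least 2 for the 1\,:\,3 ratio planned for Hyper-Kamiokande.
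\end{abstract}

\section{Introduction}
\label{sec:intro}

Long-baseline experiments measure the neutrino mass hierarchy and the CP phase $\dcp$ with two beams, which compete for a fixed number of protons on target (POT). The $\nubar_\mu$ focusing beam yields only about one third as many events per POT as the $\nu_\mu$ focusing beam, but it lifts degeneracies that the latter leaves.

For the Tokai-to-Kamioka-and-Korea (T2KK)~\cite{Ishitsuka,HOS} and Tokai-to-Kamioka-and-Oki (T2KO)~\cite{T2KO} proposals, the beam ratio was examined by Hagiwara, Ko, Okamura and Takaesu~\cite{HKOT}. They simulated a grid of ratios at $5\times10^{21}$ POT and found that none is the best for every $\dcp$ and hierarchy. As a compromise between the two measurements they recommended the range 3\,:\,2 - 2.5\,:\,2.5.

Scans of the same kind exist for other setups, with differing outcomes. Run plans for T2K and NO$\nu$A were optimized in Refs.~\cite{Huber,T2K}. The T2K and DUNE collaborations compared several ratios with their nominal equal running~\cite{T2KII,DUNE}. Hyper-Kamiokande and its Korean extension adopt 1\,:\,3, which roughly equalizes the event numbers~\cite{HKDR,HK25,T2HKK}; Ref.~\cite{HKDR} reports a weak dependence between 1\,:\,1 and 1\,:\,5, and alternatives were compared in Ref.~\cite{Chakraborty}. Mostly $\nu_\mu$ running was advocated for T2K in Ref.~\cite{Ghosh}, and a recent study finds different preferences for DUNE and Hyper-Kamiokande~\cite{Chatterjee}. Each of these results is tied to the fluxes, exposure and error model that were simulated, whereas a run plan must be fixed before the final systematic errors are known. To our knowledge, the only general guarantee available is the trivial one that a 1\,:\,1 run with doubled exposure contains every other plan.

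In this paper, we find the best possible guarantees and the ratios which attain them. The physical input is the relation between anti-neutrino oscillations and neutrino oscillations with the flipped mass spectrum, which is familiar from the hierarchy degeneracy~\cite{MN,CS}. We also borrow ideas from the theory of experimental design: averaging over a symmetry~\cite{Kiefer}, concave criteria for rival hypotheses~\cite{AF}, and the worst-case efficiency over a class of criteria~\cite{Harman}. The usual symmetry argument does not settle our problem, because the symmetry exchanges two beams of unequal cost per event. No simulation is used, and all our numbers follow from closed formulae.

Section~\ref{sec:setup} relates the two beams, and Section~\ref{sec:chi2} states our assumptions and figures of merit. The mass hierarchy determination and the CP phase measurement are treated in Sections~\ref{sec:MH} and \ref{sec:CP}. We conclude in Section~\ref{sec:conclusion}. Two algebraic steps are given in the appendices.

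\section{Relation between the $\nu_\mu$ and $\nubar_\mu$ focusing beams}
\label{sec:setup}

In this section, we introduce a map of the parameters which exchanges the roles of neutrinos and anti-neutrinos, and use it to relate the event numbers of the two beams.

\subsection{Neutrino oscillations in matter}

Up to a multiple of the unit matrix, the Hamiltonian at the distance $\ell$ along the baseline is
\begin{equation}
H=\frac{1}{2E}\left[OKO^\dagger+a(\ell)\,{\rm diag}(1,0,0)\right],\qquad
K=\begin{pmatrix}0&S_{21}&0\\ S_{21}&C_{21}&0\\ 0&0&\dmee\end{pmatrix}.
\end{equation}
Here $a=2\sqrt2G_FEn_e$, and $O=O_{23}\,{\rm diag}(1,1,e^{i\dcp})\,O_{13}$ with real rotations $O_{ij}$. The entries of $K$ are $S_{21}=\frac12\delta m^2_{21}\sin2\theta_{12}$, $C_{21}=\delta m^2_{21}\cos2\theta_{12}$ and $\dmee=\delta m^2_{31}-\delta m^2_{21}\sin^2\theta_{12}$~\cite{NPZ}.

For anti-neutrinos, $O\to O^*$ and $a\to-a$. Since $H\to-H^*$ leaves all probabilities unchanged~\cite{CS}, this is equivalent to $K\to-K$. The shift $\dcp\to\dcp+\pi$ turns $O$ into $-Z_1OZ_2$, where $Z_j$ reverses the sign of the $j$-th component. The factor $Z_1$ only rephases $\nu_e$, and $Z_2$ reverses $S_{21}$. Therefore, for any density profile,
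\begin{equation}
P_{\nubar_\alpha\to\nubar_\beta}(\dmee,\,C_{21},\,\dcp)
=P_{\nu_\alpha\to\nu_\beta}(-\dmee,\,-C_{21},\,\dcp+\pi).
\end{equation}

Let $p$ denote all the physical and systematic parameters. We define the mirror map $M$, with $M^2=1$, by
\begin{equation}
M:\quad \dmee\to-\dmee,\qquad \dcp\to\dcp+\pi,\qquad f_\nu\leftrightarrow f_{\nubar},
\end{equation}
where $f_\nu$ and $f_{\nubar}$ are the normalization factors of the fluxes and cross sections. It exchanges the neutrino and anti-neutrino probabilities up to the sign of $C_{21}$, which is about 1\% of $|\dmee|$. The two most sensitive points found in Ref.~\cite{HKOT}, $\dcp\simeq-90^\circ$ for the normal and $+90^\circ$ for the inverted hierarchy, are indeed mirror images of each other. Our derivations apply equally when $M$ acts as $\dcp\to-\dcp$ at fixed hierarchy, which is the natural choice if the matter effect is small.

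\subsection{Signal and background events}

Let $n_i(p)$ and $\bar n_i(p)$ be the expected event numbers in the bin $i$ when the whole nominal POT is given to the $\nu_\mu$ and $\nubar_\mu$ focusing beam, respectively. The index runs over detectors, samples and reconstructed energies. A useful model is
\begin{equation}
\bar n_i(p)=R_i\,n_i(Mp)+w_i\,n_i(p)+b_i,
\label{eq:model}
\end{equation}
with non-negative constants. Here $R_i$ is the relative right-sign rate, $w_i$ describes the wrong-sign component, and $b_i$ is any additional background. This model neglects the sign of $C_{21}$ and the variation of the rate ratios among the true energies feeding one bin. It serves only to motivate and illustrate the condition~\eqref{eq:H} below, from which all the results are derived.

\section{$\chi^2$ analysis}
\label{sec:chi2}

A run plan is a pair $(t,\tb)$ of $\nu_\mu$ and $\nubar_\mu$ exposures in units of the nominal POT. For the Asimov data set~\cite{Cowan} at the true point $p_0$, the $\chi^2$ function of Ref.~\cite{HKOT} reads
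\begin{equation}
\chi^2(p_0,p;t,\tb)=t\,d+\tb\,\db+\chi^2_{\rm ext},\qquad
d=\sum_i\frac{[n_i(p)-n_i(p_0)]^2}{n_i(p)},
\label{eq:chi2}
\end{equation}
where $\db$ is built from $\bar n_i$ in the same way. The term $\chi^2_{\rm ext}\ge0$ collects the systematic pulls and external constraints. The Poisson likelihood is also linear in $t$ and $\tb$ and may be used instead. A prime denotes evaluation at the mirror points, as in $d'(p_0,p)=d(Mp_0,Mp)$.

\subsection{Assumptions}

We assume first that $\chi^2_{\rm ext}$ is invariant under $M$. The constraints of Ref.~\cite{HKOT} have this property when the larger mass splitting is constrained through $|\dmee|$. Second, we assume that there are constants $0<r<1$ and $0\le\epsilon\le1/2$ such that, with $q\equiv\sqrt r$,
\begin{equation}
\sqrt{d'}\le\epsilon\sqrt d+(1-\epsilon)\frac{\sqrt{\db}}{q},\qquad
\sqrt{\db'}\le\epsilon\sqrt{\db}+(1-\epsilon)\sqrt d
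\label{eq:H}
\end{equation}
for all the pairs $(p_0,p)$ entering the fits and for their mirror images. We call the set of such experiments ${\cal C}(r)$. The subset with $\epsilon=0$ is called ${\cal C}_0(r)$, and for it Eq.~\eqref{eq:H} is simply $r\,d'\le\db\le d'$. An experiment with $\db=r\,d'$ is called exactly symmetric.

The constant $\epsilon$ accounts for the wrong-sign events. In the model~\eqref{eq:model}, the normalized residuals $z_i=[n_i(p)-n_i(p_0)]/\sqrt{n_i(p)}$ obey $\bar z_i=\alpha_iz_i'+\beta_iz_i$, with
\begin{equation}
\alpha_i=R_i\sqrt{n_i(Mp)/\bar n_i(p)},\qquad
\beta_i=w_i\sqrt{n_i(p)/\bar n_i(p)}.
\end{equation}
If $\alpha_-\le\alpha_i\le\alpha_+$ and $\beta_i\le\beta$ throughout, the triangle inequality gives
\begin{equation}
\alpha_-\sqrt{d'}\le\sqrt{\db}+\beta\sqrt d,\qquad
\sqrt{\db'}\le\alpha_+\sqrt d+\beta\sqrt{d'}.
\end{equation}
Inserting the first relation into the second, we obtain Eq.~\eqref{eq:H} with $q=\alpha_--\beta$ and $\epsilon=\beta/\alpha_-$, provided that $2\beta\le\alpha_-$ and $\alpha_-\alpha_++\beta^2\le q$.

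For orientation, take bin-independent $R$ and $w$, $b_i=0$ and $n_i(Mp)\simeq n_i(p)$. Then $r\simeq(R-w)^2/(R+w)$. A pure beam with $R=1/3$ has $r=1/3$, while $R=0.28$ and $w=0.05$ give $r\simeq0.16$ and $\epsilon\simeq0.18$.

\subsection{Figures of merit}

The true point is unknown when the plan is chosen. We let $\langle\cdots\rangle$ be the average over any $M$-invariant distribution of $p_0$, for example a flat one in $\dcp$ with equal weights for the two hierarchies. The hierarchy may still be treated as known in the fit.

The sensitivity to reject a set ${\cal R}(p_0)$ of wrong hypotheses is
\begin{equation}
\dchisq(p_0;t,\tb)=\inf_{p\in{\cal R}(p_0)}\chi^2(p_0,p;t,\tb),
\end{equation}
where we require ${\cal R}(Mp_0)=M{\cal R}(p_0)$. This covers the wrong hierarchy, CP conservation, the wrong $\theta_{23}$ octant, and all phases beyond a given distance from the true one. A \emph{discovery} figure of merit is either the lowest $\dchisq$ over the true points, or $\langle f(\dchisq)\rangle$ with an increasing concave function $f$, such as the mean significance. The \emph{precision} figure of merit is $V=\langle\sigma^2\rangle$, where $\sigma$ is the uncertainty of $\dcp$ obtained from the curvature of $\chi^2$, with all the other parameters marginalized.

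For a beam ratio $x:(1-x)$, we define $\TD(x)$ as the smallest $T$ such that the plan $(Tx,\,T(1-x))$ is at least as good as every plan $(y,1-y)$, for every experiment in the class and every discovery figure of merit. We define $\TP(x)$ in the same way for $V$. The competing fraction $y$ may be tuned to the experiment, its systematic errors and the figure of merit.

Since $\chi^2_{\rm ext}\ge0$, these factors also bound the loss at equal POT. The lowest or mean $\dchisq$ is at least $1/\TD$ of its optimum, and $V$ is at most $\TP$ times its optimum. For these equal-POT statements it is enough that Eq.~\eqref{eq:H} holds with $\chi^2_{\rm ext}$ added to both $d$ and $\db$, because $\chi^2_{\rm ext}=(t+\tb)\chi^2_{\rm ext}$ when $t+\tb=1$.

\section{Beam ratio for the mass hierarchy determination}
\label{sec:MH}

In this section, we treat the discovery figures of merit. In both ${\cal C}(r)$ and ${\cal C}_0(r)$, we find
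\begin{subequations}
\label{eq:TD}
\begin{align}
\TD(x)&=\frac{1}{(1+r)(1-x)} &&\text{for } x\ge1/2,\\
\TD(x)&\ge T_1(x)\equiv\frac{1}{x+r(1-x)} &&\text{for all } x.
\end{align}
\end{subequations}
The first expression increases with $x$ and the second decreases, and they meet at $x=1/2$. Thus 1\,:\,1 is the unique minimax ratio for every $r$, with $\TD=2/(1+r)$.

We first derive the upper bound. Squaring Eq.~\eqref{eq:H} and using convexity, we have
\begin{equation}
d'\le\epsilon\,d+(1-\epsilon)\,\db/r,\qquad \db'\le\epsilon\,\db+(1-\epsilon)\,d.
\end{equation}
Put $\kappa=r/(1+r)$ and $m=\kappa/(1-\epsilon)$, so that $0\le m\le1$. Then
\begin{subequations}
\begin{align}
(1-m)\,d+m\,d'&\le(1-\kappa)\,d+\kappa\,\db/r=\frac{d+\db}{1+r},\\
(1-m)\,\db+m\,\db'&\le(1-\kappa)\,\db+\kappa\,d\le\frac{d+\db}{1+r}.
\end{align}
\end{subequations}
We sum these with the weights $y$ and $1-y$, add $\chi^2_{\rm ext}$, and minimize over $p\in{\cal R}(p_0)$. Since $Mp\in{\cal R}(Mp_0)$, the result is
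\begin{multline}
(1-m)\,\dchisq(p_0;y,1-y)+m\,\dchisq(Mp_0;y,1-y)\\
\le\dchisq\Big(p_0;\frac1{1+r},\frac1{1+r}\Big).
\end{multline}
The left-hand side is not below the lowest sensitivity of the plan $(y,1-y)$, which settles that figure of merit. For $\langle f(\dchisq)\rangle$, we apply $f$, use its concavity and average over $p_0$; the two terms have equal averages because the distribution is invariant. Hence $\TD(1/2)\le2/(1+r)$. For $x>1/2$, the plan with $T=1/[(1+r)(1-x)]$ has $\tb=1/(1+r)$ and $t>1/(1+r)$. It is at least as good, since $\chi^2$ does not decrease with exposure.

The lower bounds follow from two exactly symmetric experiments with one bin and $\chi^2_{\rm ext}=0$. Each has the true points $p_0$ and $Mp_0$, with the single rivals $p_1$ and $Mp_1$.

In a rate-limited experiment, $n(Mp)=n(p)$, and $\dchisq\propto t+r\tb$. The best plan is $y=1$, and matching it requires $T\ge T_1(x)$.

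In a degeneracy-limited experiment, $n(p_1)=n(p_0)$ but $n(Mp_1)\ne n(Mp_0)$, so that each rival is visible in one beam only. The lowest $\dchisq$ is proportional to $\min(t,r\tb)$, whose largest value at unit exposure is $r/(1+r)$. Matching it requires $T(1-x)\ge1/(1+r)$. This completes the proof of Eq.~\eqref{eq:TD}.

The two examples show why numerical scans can disagree. The first prefers pure $\nu_\mu$ running, and the second prefers equal event numbers. Equal running time is the ratio at which the two losses balance. A particular setup may well have another optimum, such as the 4\,:\,1 found in Ref.~\cite{HKOT} for the lowest sensitivity with the $3.0^\circ$ off-axis beam. Within ${\cal C}(r)$, such tuning gains at most the factor $2/(1+r)$ over 1\,:\,1.

\section{Beam ratio for the CP phase measurement}
\label{sec:CP}

In this section, we bound $\TP$ in ${\cal C}(r)$ and find its exact minimum in ${\cal C}_0(r)$. We then combine the two measurements and compare with the plan of equal event numbers.

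\subsection{Bounds including the wrong-sign events}
\label{sec:general}

With $\gamma=2q/(1+q)$, which satisfies $\gamma^2\le q$, we define
\begin{equation}
T_2(x)=\frac{1}{(1+q)^2}\left(\frac rx+\frac1{1-x}\right),\qquad
T_3(x)=\frac{1}{(1+q)^2}\left(\frac{\gamma^2}x+\frac1{1-x}\right).
\end{equation}
In both classes,
\begin{equation}
\max\{T_1(x),T_2(x)\}\le\TP(x)\le\max\{T_1(x),T_3(x)\},
\label{eq:TP}
\end{equation}
where the lower bound holds for all $x$ and the upper bound for $x\ge1/2$. In particular $\TP(1/2)=2/(1+r)$, because $T_3(1/2)\le2/(1+q)\le T_1(1/2)$.

For the lower bound, take the exactly symmetric experiment with one bin, $n\propto1+f-\dcp$ around $f=\dcp=0$, and $M:\dcp\to-\dcp$. Then
\begin{equation}
V\propto\frac1{t+r\tb}\quad(f\text{ fixed}),\qquad
V\propto\frac1t+\frac1{r\tb}\quad(f\text{ free}).
\label{eq:examples}
\end{equation}
At unit exposure the minima are $1$ and $(1+q)^2/r$, the latter at Neyman's square-root allocation $t:\tb=q:1$~\cite{Neyman}. Matching them requires $T\ge T_1$ and $T\ge T_2$, respectively.

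For the upper bound, we expand $d$, $\db$ and $\chi^2_{\rm ext}$ to second order in $\phi=p-p_0$, and call the resulting non-negative quadratic forms $I$, $\Ib$ and $J$. Completing the square gives
\begin{equation}
\sigma^2(p_0)=\sup_\phi\left\{2\phi_\delta-J(\phi)-t\,I(\phi)-\tb\,\Ib(\phi)\right\},
\end{equation}
where $\phi_\delta$ is the $\dcp$ component. This shows that $V$ is convex in $(t,\tb)$. Around $Mp_0$ we write the test points as $M(p_0+\phi')$, and the forms are $I'$, $\Ib'$ and the same $J$. For a pair $\Phi=(\phi,\phi')$ we introduce the seminorms
\begin{equation}
\|\Phi\|_\nu^2=I(\phi)+I'(\phi'),\qquad
\|\Phi\|_{\nubar}^2=\Ib(\phi)+\Ib'(\phi'),
\end{equation}
so that
\begin{equation}
\sigma^2(p_0)+\sigma^2(Mp_0)=\sup_\Phi\left\{2(\phi_\delta+\phi'_\delta)-J(\phi)-J(\phi')-t\|\Phi\|_\nu^2-\tb\|\Phi\|_{\nubar}^2\right\}.
\label{eq:var}
\end{equation}

Let $\tilde\Phi=(\phi',\phi)$ and $\Psi=(1-m)\Phi+m\tilde\Phi$ with $0\le m\le1$. Replacing $\Phi$ by $\Psi$ preserves the linear term in Eq.~\eqref{eq:var} and, by convexity, does not increase $J(\phi)+J(\phi')$. Therefore $V(t_1,\tb_1)\le V(t_2,\tb_2)$ if, for every $p_0$ and $\Phi$, some $m$ gives
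\begin{equation}
t_2\|\Psi\|_\nu^2+\tb_2\|\Psi\|_{\nubar}^2\le t_1\|\Phi\|_\nu^2+\tb_1\|\Phi\|_{\nubar}^2.
\label{eq:key}
\end{equation}
The form $J$, which contains the sizes of all the systematic errors, has dropped out.

Write $X=\|\Phi\|_\nu$ and $Y=\|\Phi\|_{\nubar}$. We apply Eq.~\eqref{eq:H} to $\phi$ at $p_0$ and to $\phi'$ at $Mp_0$, and add the results in quadrature. The triangle inequality gives $\|\tilde\Phi\|_\nu\le\epsilon X+(1-\epsilon)Y/q$ and $\|\tilde\Phi\|_{\nubar}\le\epsilon Y+(1-\epsilon)X$. For any $0\le\kappa\le1/2$, the choice $m=\kappa/(1-\epsilon)$ then yields
\begin{equation}
\|\Psi\|_\nu\le(1-\kappa)X+\kappa Y/q,\qquad
\|\Psi\|_{\nubar}\le(1-\kappa)Y+\kappa X.
\label{eq:psi}
\end{equation}
If the squares of both bounds are at most $T[xX^2+(1-x)Y^2]$, then Eq.~\eqref{eq:key} holds against every plan $(y,1-y)$.

When $Y\le X$, the second bound in Eq.~\eqref{eq:psi} does not exceed the first. We take $\kappa=r(1-x)T_1(x)$, which is at most $1/2$ for $x\ge1/2$. By the Cauchy-Schwarz inequality it suffices to have
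\begin{equation}
T\ge\frac{(1-\kappa)^2}{x}+\frac{\kappa^2}{r(1-x)}=T_1(x).
\end{equation}
When $Y>X$, we take $\kappa=(Y-X)/(Y+Y/q-2X)\le1/2$. The two bounds are then both equal to
\begin{equation}
\frac{Y^2-qX^2}{(1+q)(Y-\gamma X)}\le\frac{Y^2-\gamma^2X^2}{(1+q)(Y-\gamma X)}=\frac{\gamma X+Y}{1+q},
\end{equation}
and the Cauchy-Schwarz inequality shows that $T\ge T_3(x)$ suffices. This proves Eq.~\eqref{eq:TP}.

\subsection{The minimax ratio}

In ${\cal C}_0(r)$, where the rate ratio and the backgrounds may still depend on energy, the minimum of $\TP$ can be found exactly. Define
\begin{equation}
u=\frac{1-q}{1+q},\qquad k=\sqrt{u(2-u)},\qquad
t_*=\frac{1+k}{2},\qquad \tb_*=\frac{1-k}{2r}=\frac{(1+u)^2}{2(1+k)}.
\label{eq:star}
\end{equation}
We show in Appendix~\ref{app:B} that the plan $(t_*,\tb_*)$ is at least as good as every plan of unit exposure. Its beam ratio and total exposure are
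\begin{subequations}
\label{eq:rho}
\begin{align}
\rho_*\equiv\frac{x_*}{1-x_*}&=\left(\frac{1+k}{1+u}\right)^2=\frac14\left[1+q+\sqrt{(1-q)(1+3q)}\right]^2,\\
T_*&=1+\frac{2u}{1+k}.
\end{align}
\end{subequations}

No other ratio does as well. Since $t_*+r\tb_*=1$ and $t_*\tb_*=1/(1+q)^2$, we have $T_1(x_*)=T_2(x_*)=T_*$. Also $x_*>1/2$, because $k>u$. The function $T_1$ decreases, and $T_2$ increases for $x\ge1/2$. Equation~\eqref{eq:TP} therefore gives $\TP(x)>T_*$ for all $x\ne x_*$.

The plans $(t_*,\tb_*)$ and $(1,1)/(1+r)$ both lie on the line $t+r\tb=1$, and both match every plan of unit exposure. By the convexity of $V$, so does the segment between them. Hence, in ${\cal C}_0(r)$,
\begin{equation}
\TP(x)=\frac1{x+r(1-x)}\qquad\text{for }1/2\le x\le x_*.
\label{eq:TPexact}
\end{equation}

The ratio $\rho_*$ depends only weakly on $r$. From $k^2+(1-u)^2=1$ we have $3k+4(1-u)\le5$, which is the same as $3(1+k)\le4(1+u)$. Thus
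\begin{equation}
\rho_*\le16/9,
\end{equation}
with equality at $r=4/9$. On the other side, $\rho_*\ge3/2$ is equivalent to $T_2(3/5)\le T_1(3/5)$, that is, to $3+2q^2\le\sqrt6\,(1+q)$. This holds for $0.09\le r\le0.86$. A rough estimate of $r$ is therefore enough to fix the $\nu_\mu$ fraction at 60\% - 64\%.

\subsection{Preferred range for the two measurements}

We call a ratio \emph{preferred} if no other ratio lowers one of $\TD$ and $\TP$ without raising the other. In ${\cal C}_0(r)$, the preferred ratios are exactly
\begin{equation}
1\le\frac{x}{1-x}\le\rho_*.
\label{eq:window}
\end{equation}
For $x<1/2$, both factors are at least $T_1(x)$ and exceed their values at 1\,:\,1. For $x>x_*$, both exceed their values at $x_*$. Inside the range, raising $x$ increases $\TD$ by Eq.~\eqref{eq:TD}, while lowering $x$ increases $\TP$ by Eqs.~\eqref{eq:TP} and \eqref{eq:TPexact}.

In the larger class ${\cal C}(r)$, the preferred ratios include 1\,:\,1 and satisfy
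\begin{equation}
1\le\frac{x}{1-x}<2.
\label{eq:window2}
\end{equation}
The lower limit follows as before. For $x\ge2/3$ we have $\TD(x)>\TD(3/5)$ and
\begin{equation}
\TP(x)\ge T_2(2/3)=\frac{3(2+r)}{2(1+q)^2}.
\end{equation}
This exceeds $T_1(3/5)=5/(3+2r)$, because
\begin{equation}
3(2+r)(3+2r)-10(1+q)^2=6\left(q^2-\tfrac13\right)^2+15\left(q-\tfrac23\right)^2+\tfrac23>0.
\end{equation}
It also exceeds $T_3(3/5)=5(3+2\gamma^2)/[6(1+q)^2]$, because $10\gamma^2\le10q<3+9q^2$. The ratio 3\,:\,2 is thus better in both factors than any ratio from 2\,:\,1 upward.

\begin{table}[t]
\centering
\begin{tabular}{c|cc|c|cc|c}
\hline\hline
 & \multicolumn{2}{c|}{minimax in ${\cal C}_0(r)$} & 1\,:\,1 & \multicolumn{2}{c|}{3\,:\,2} & 1\,:\,3\\
$r$ & $\rho_*$ & $T_*$ & $\TD=\TP$ & $\TP\le$ & $\TD$ & $\TD,\TP\ge$\\
\hline
0.09 & 1.50 & 1.57 & 1.83 & 1.69 & 2.29 & 3.15\\
0.16 & 1.62 & 1.47 & 1.72 & 1.55 & 2.16 & 2.70\\
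1/4 & 1.71 & 1.38 & 1.60 & 1.44 & 2.00 & 2.29\\
1/3 & 1.76 & 1.32 & 1.50 & 1.36 & 1.88 & 2.00\\
4/9 & 1.78 & 1.25 & 1.38 & 1.29 & 1.73 & 1.71\\
\hline\hline
\end{tabular}
\caption{The exposure factors from Eqs.~\eqref{eq:TD}, \eqref{eq:TP} and \eqref{eq:rho}, rounded to two decimals. The last four columns hold in ${\cal C}(r)$, which allows for wrong-sign events.}
\label{tb:T}
\end{table}

Numerical values are listed in Table~\ref{tb:T}. In either class, no ratio has $\TP$ below $T_*$. For the tabulated values of $r$, the ratio 3\,:\,2 comes within 8\% of this limit even with wrong-sign events. For $r=1/3$, its root-mean-square uncertainty of $\dcp$ is at most 17\% above the best one attainable with the same POT.

\subsection{Comparison with equal event numbers}

The factors above refer to the worst case. For exactly symmetric experiments we can also decide when one plan is better in \emph{every} case. Define
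\begin{equation}
s=t+r\tb,\qquad h=\frac{r\,t\,\tb}{t+r\tb}.
\end{equation}
Then
\begin{equation}
V(t_1,\tb_1)\le V(t_2,\tb_2)\ \text{in all such experiments}
\quad\Longleftrightarrow\quad s_1\ge s_2\ \text{and}\ h_1\ge h_2.
\label{eq:order}
\end{equation}
The conditions are necessary by Eq.~\eqref{eq:examples}, and Appendix~\ref{app:A} shows that they are sufficient.

The plan with equal event numbers, $(r,1)/(1+r)$, has $s=2r/(1+r)$ and $h=r/[2(1+r)]$. The plan $(1/2,1/2)$ has the same $h$ and the larger $s=(1+r)/2$. Equal running time is therefore never worse than equal event numbers for the mean variance of $\dcp$.

The ratio $q:1$ gives a definite gain. At unit exposure it has $s=q$ and $h=r/(1+q)^2$. It meets both conditions already at the exposure $(1+q)^2/[2(1+r)]$, as follows from $(1+q)^2\ge4q$. For $r=1/3$, running at $1:\sqrt3$ matches the precision of 1\,:\,3 with 6.7\% fewer POT, whatever the size of the systematic errors. These last two statements need exact symmetry, and we do not claim them in the presence of wrong-sign events.

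\section{Summary and conclusion}
\label{sec:conclusion}

In this paper, we have treated the choice of the $\nu_\mu$ - $\nubar_\mu$ focusing beam ratio as a minimax problem over all experiments obeying Eq.~\eqref{eq:H}. For the mass hierarchy determination and the discovery of CP violation, the solution is 1\,:\,1, and the exposure factor $2/(1+r)$ cannot be improved. For the mean variance of $\dcp$ in ${\cal C}_0(r)$, the solution is Eq.~\eqref{eq:rho}, which lies between 3\,:\,2 and 16\,:\,9 for $0.09\le r\le0.86$.

The preferred range for the two measurements together is Eq.~\eqref{eq:window}, and it stays within Eq.~\eqref{eq:window2} when wrong-sign events are included. Its ends are close to those recommended in Ref.~\cite{HKOT}. That recommendation rested on a grid of ratios for one exposure and one error model. The present range holds for the whole class, and each of its ends is optimal for a definite purpose.

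Three limitations should be noted. We have not evaluated $r$ on the simulated spectra of T2KK, T2KO or Hyper-Kamiokande, so the values in Table~\ref{tb:T} are illustrative, and no new significance is claimed for a specific detector. Our figures of merit weight mirror points equally; if the hierarchy is known before the run and the matter effect is large, this weighting no longer applies. Finally, $V$ uses the curvature of $\chi^2$ and misses the degeneracy between $\dcp$ and $\pi-\dcp$, for which the result of Section~\ref{sec:MH} should be used.

\appendix

\section{Comparison of two run plans}
\label{app:A}

In this appendix, we reduce Eq.~\eqref{eq:key} to an inequality between numbers and complete the proof of Eq.~\eqref{eq:order}. We write $\Phi=(\xi+\eta,\,\xi-\eta)$ and $\lambda=1-2m$, so that $\Psi=(\xi+\lambda\eta,\,\xi-\lambda\eta)$ with $|\lambda|\le1$.

In ${\cal C}_0(r)$ we have $rI\le\Ib'\le I$. The forms $Q_1=(\Ib'-rI)/(1-r)$ and $Q_r=(I-\Ib')/(1-r)$ are non-negative, and
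\begin{equation}
t\,I(\phi)+\tb\,\Ib'(\phi')=\sum_{c\in\{r,1\}}\left[t\,Q_c(\phi)+c\,\tb\,Q_c(\phi')\right].
\end{equation}
The remaining terms, $tI'(\phi')+\tb\,\Ib(\phi)$, decompose in the same way with $\eta\to-\eta$. Each non-negative form is a sum of squares of linear functions. Hence Eq.~\eqref{eq:key} follows if a single $\lambda$ gives
\begin{equation}
A_2(\xi+\lambda\eta)^2+B_2(\xi-\lambda\eta)^2\le A_1(\xi+\eta)^2+B_1(\xi-\eta)^2
\label{eq:scalar}
\end{equation}
for all real numbers $\xi$ and $\eta$, where $(A_j,B_j)=(t_j,c\,\tb_j)$, for both $c=r$ and $c=1$. In an exactly symmetric experiment $Q_1=0$, and only $c=r$ is needed.

Put $s_j=A_j+B_j$, $D_j=A_j-B_j$ and $h_j=A_jB_j/s_j$. The difference of the two sides of Eq.~\eqref{eq:scalar} is
\begin{equation}
(s_1-s_2)\,\xi^2+2(D_1-\lambda D_2)\,\xi\eta+(s_1-\lambda^2s_2)\,\eta^2.
\end{equation}
For $s_1>s_2$ it is non-negative if and only if
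\begin{equation}
G\equiv(s_1-s_2)(s_1-\lambda^2s_2)-(D_1-\lambda D_2)^2\ge0.
\label{eq:G}
\end{equation}

Suppose that $s_1>s_2>0$ and $h_1\ge h_2$, and choose
\begin{equation}
\lambda=\frac{D_1D_2}{W},\qquad W=D_2^2+s_2(s_1-s_2)=s_2(s_1-4h_2).
\label{eq:lambda}
\end{equation}
Using $D_j^2=s_j^2-4s_jh_j$, we find
\begin{equation}
s_1W-s_2D_1^2=4s_1s_2(h_1-h_2)\ge0,\qquad
G=\frac{s_1-s_2}{W}\left(s_1W-s_2D_1^2\right)\ge0.
\label{eq:W}
\end{equation}
Moreover, $s_2^2\ge D_2^2$ implies $W\ge s_1D_2^2/s_2$, so that $\lambda^2\le s_1D_2^2/(s_2W)\le1$. If instead $s_1=s_2$, then $h_1\ge h_2$ means $|D_1|\le|D_2|$, and any $|\lambda|\le1$ with $D_1=\lambda D_2$ satisfies Eq.~\eqref{eq:scalar}. This proves Eq.~\eqref{eq:order}.

\section{The plan $(t_*,\tb_*)$}
\label{app:B}

In this appendix, we verify Eq.~\eqref{eq:scalar} for $(t_1,\tb_1)=(t_*,\tb_*)$ and $(t_2,\tb_2)=(y,1-y)$, in three ranges of $y$.

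\subsection{$r/(1+r)\le y\le1/2$}

For $c=r$ we have $s_1=1>s_2$, $D_1=k$ and $h_1=r/(1+q)^2$. Also $h_2\le h_1$, since $r/h_2=r/y+1/(1-y)\ge(1+q)^2$. Thus Eq.~\eqref{eq:scalar} holds with the $\lambda$ of Eq.~\eqref{eq:lambda}.

We need two bounds on this $\lambda$. In the present range $D_2=y-r(1-y)\ge0$ and $W-D_2=2r(1-y)(1-2y)\ge0$. Hence $0\le\lambda\le k$, with $\lambda=0$ at $y=r/(1+r)$ and $\lambda=k$ at $y=1/2$. Next, Eq.~\eqref{eq:W} gives $W\ge k^2s_2$. With $\zeta=y/(1-y)$ and $\zeta+r/\zeta\ge2q$, we obtain
\begin{equation}
\lambda(1-2y)\le\frac{D_2(1-2y)}{k\,s_2}
=\frac1k\,\frac{1+r-(\zeta+r/\zeta)}{1+r+(\zeta+r/\zeta)}\le\frac{u^2}{k}.
\end{equation}

We now keep this $\lambda$ and take $c=1$. Then $s_1=T_*$, $s_2=1$, $D_2=-(1-2y)$ and, from Eq.~\eqref{eq:star}, $D_1=(k-u^2)/(1+k)\ge0$. Since $k^2+u^2=2u$,
\begin{equation}
0\le D_1-\lambda D_2\le\frac{k-u^2}{1+k}+\frac{u^2}{k}=\frac{2u}{k(1+k)}=\frac{T_*-1}{k}.
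\end{equation}
Inserting this and $\lambda\le k$ into Eq.~\eqref{eq:G}, we find
\begin{equation}
G\ge(T_*-1)(T_*-k^2)-\frac{(T_*-1)^2}{k^2}=\frac{(T_*-1)(1-k^2)(1+k^2-T_*)}{k^2}.
\end{equation}
The last factor in the numerator is $u\,[\,2-u-2/(1+k)\,]$. It is non-negative because $(2-u)(1+k)\ge(2-u)(1+u)\ge2$. Hence Eq.~\eqref{eq:scalar} holds for $c=1$ as well.

\subsection{$0\le y\le r/(1+r)$}

We take $\lambda=0$. The left-hand side of Eq.~\eqref{eq:scalar} is $[y+c(1-y)]\,\xi^2$, which does not decrease with $y$. The inequality therefore follows from the case $y=r/(1+r)$.

\subsection{$1/2\le y\le1$}

We take $\lambda=k$. At fixed $\lambda$ the inequality is linear in $y$, and it holds at $y=1/2$, so only $y=1$ remains. We have $\xi+k\eta=t_*(\xi+\eta)+r\tb_*(\xi-\eta)$ with $t_*+r\tb_*=1$. Convexity gives
\begin{equation}
(\xi+k\eta)^2\le t_*(\xi+\eta)^2+r\,\tb_*(\xi-\eta)^2,
\end{equation}
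which implies Eq.~\eqref{eq:scalar} for both values of $c$.

\begin{thebibliography}{99}
\bibitem{Ishitsuka} M.~Ishitsuka, T.~Kajita, H.~Minakata and H.~Nunokawa, Phys. Rev. D72 (2005) 033003 [arXiv:hep-ph/0504026].
\bibitem{HOS} K.~Hagiwara, N.~Okamura and K.~Senda, Phys. Lett. B637 (2006) 266 [arXiv:hep-ph/0504061].
\bibitem{T2KO} K.~Hagiwara, T.~Kiwanami, N.~Okamura and K.~Senda, JHEP 06 (2013) 036 [arXiv:1209.2763].
\bibitem{HKOT} K.~Hagiwara, P.~Ko, N.~Okamura and Y.~Takaesu, arXiv:1605.02368 (2016).
\bibitem{Huber} P.~Huber, M.~Lindner, T.~Schwetz and W.~Winter, JHEP 11 (2009) 044 [arXiv:0907.1896].
\bibitem{T2K} K.~Abe et al. (T2K Collaboration), arXiv:1409.7469 (2014).
\bibitem{T2KII} K.~Abe et al. (T2K Collaboration), arXiv:1609.04111 (2016).
\bibitem{DUNE} A.~Abed Abud et al. (DUNE Collaboration), arXiv:2109.01304 (2021).
\bibitem{HKDR} K.~Abe et al. (Hyper-Kamiokande), arXiv:1805.04163 (2018).
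\bibitem{HK25} K.~Abe et al. (Hyper-Kamiokande), arXiv:2505.15019 (2025).
\bibitem{T2HKK} K.~Abe et al. (Hyper-Kamiokande), arXiv:1611.06118 (2016).
\bibitem{Chakraborty} K.~Chakraborty, K.~N.~Deepthi and S.~Goswami, arXiv:1711.11107 (2017).
\bibitem{Ghosh} M.~Ghosh, arXiv:1512.02226 (2015).
\bibitem{Chatterjee} S.~S.~Chatterjee, S.~Patra, T.~Schwetz and K.~Sharma, arXiv:2608.15960 (2026).
\bibitem{MN} H.~Minakata and H.~Nunokawa, JHEP 10 (2001) 001 [arXiv:hep-ph/0108085].
\bibitem{CS} P.~Coloma and T.~Schwetz, arXiv:1604.05772 (2016).
\bibitem{Kiefer} J.~Kiefer, in \emph{A Survey of Statistical Design and Linear Models}, ed. J.~N.~Srivastava, North-Holland (1975) 333.
\bibitem{AF} A.~C.~Atkinson and V.~V.~Fedorov, Biometrika 62 (1975) 57.
\bibitem{Harman} R.~Harman, Metrika 60 (2004) 137; L.~Filov\'a and R.~Harman, Tatra Mt. Math. Publ. 51 (2012) 23.
\bibitem{NPZ} H.~Nunokawa, S.~Parke and R.~Zukanovich Funchal, Phys. Rev. D72 (2005) 013009 [arXiv:hep-ph/0503283].
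\bibitem{Cowan} G.~Cowan, K.~Cranmer, E.~Gross and O.~Vitells, Eur. Phys. J. C71 (2011) 1554 [arXiv:1007.1727].
\bibitem{Neyman} J.~Neyman, J. Roy. Statist. Soc. 97 (1934) 558.
\end{thebibliography}

\end{document}
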